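# Bounded solutions of arbitrary mass for the planar chemotaxis–Navier–Stokes system with oxygen prescribed on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the chemotaxis–Navier–Stokes model of Tuval et al. in a bounded planar Lipschitz domain, with the oxygen concentration prescribed on all or part of the boundary. We prove that it has global, uniformly bounded solutions for every finite cell mass. No smallness, symmetry or background flow is required. The domain may have corners, and the sensitivity may be any bounded matrix. The proof does not use an entropy. It shows that a concentration of cells leaves a fixed amount of mass behind at each scale through which it passes, so that conservation of mass permits only a bounded range of scales. We also show that the theorem fails in three dimensions: for a suitable bounded, time-dependent sensitivity, the density blows up at a boundary point.

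## 1. Introduction

Aerobic bacteria swim up the gradient of the oxygen that they consume. Being heavier than water, they also drive a flow, which transports both cells and oxygen. Tuval et al. [17] observed this feedback in a sessile drop and described it by a chemotaxis–Navier–Stokes system. The oxygen concentration is fixed at the air–water interface, and the cells collect below it, most strongly near the contact line. A basic question for this model and its relatives is whether such an accumulation can become singular when the total cell mass is large.

If the cells produce the signal, large mass can cause blow-up even without a fluid. Strong flows can prevent this, as shown by Kiselev and Xu [7] and Bedrossian and He [2] for prescribed velocities, and by Zeng, Zhang and Zi [26] for the coupled system near Couette flow. L. Wang [18], who cites the experiment of [17] as motivation, recently obtained global solutions of arbitrary mass near Couette flow for density-dependent coefficients of Painter–Hillen type [12]. In the model of [17] itself there is no background flow, and what is known depends on the boundary condition for the oxygen.

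Without oxygen supply the theory is well developed. After the work of Duan, Lorz and Markowich [5], Winkler [21] obtained global classical solutions for large planar data by means of the functional $\int (n\log n+|\nabla c|^2/2c)$. Shi, Wang and Yang [13, 14] recently proved large-data regularity in higher dimensions. Robin conditions are treated in [4]. Matrix-valued sensitivities, which describe swimming near surfaces [25], destroy the functional. For them, see [9] for small signals and [22] for generalized solutions.

When the concentration is prescribed on the boundary, the same functional produces the boundary integral of $n\,\partial_\nu c$. This term has the wrong sign and the same scaling as the dissipation. For large data, Y. Wang, Winkler and Xiang [19] and Black and Winkler [3] constructed generalized or weak solutions. Bounded classical solutions in the plane were obtained in [20] when $\|n_{\rm in}\|_{L^1}\|c_{\rm in}\|_{L^\infty}^2$ is small, and by Lankeit and Winkler [8] for radial data without fluid. See also [24] on concentration at the boundary. To our knowledge, the following question has remained open, even in a smooth domain and without fluid: **does the planar model, with oxygen prescribed on the boundary, have bounded solutions for every finite cell mass?**

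We answer it for the system

$$
\begin{cases}
\partial_tn+u\cdot\nabla n=\nabla\cdot\big(\phi(n)\nabla n-nS\nabla c\big),\\
\partial_tc+u\cdot\nabla c=\Delta c-nf(c),\\
\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u+ng,\qquad\nabla\cdot u=0,
\end{cases}\tag{1.1}
$$

where $n$ is the cell density, $c$ the oxygen concentration and $u$ the velocity. The boundary conditions are

$$
\begin{cases}
(\phi(n)\nabla n-nS\nabla c)\cdot\nu=0\ \text{ on }\partial\Omega,\\
c=c_*\ \text{ on }\Gamma_c,\qquad \partial_\nu c=0\ \text{ on }\partial\Omega\setminus\Gamma_c,\\
u=0\ \text{ on }\Gamma_u,\qquad u\cdot\nu=0,\ \ (Du\,\nu)\cdot\nu^\perp=0\ \text{ on }\partial\Omega\setminus\Gamma_u,
\end{cases}\tag{1.2}
$$

where $Du$ is the symmetric gradient. For a drop, $\Gamma_c$ is the interface and $\Gamma_u$ is the substrate. We make the following assumptions.

**(H1)** $\Omega\subset\mathbb R^2$ is a bounded Lipschitz domain. The sets $\Gamma_c$ and $\Gamma_u$ are finite unions of closed boundary arcs of positive length, possibly all of $\partial\Omega$. The set $\Gamma_c$ may be empty, while $\Gamma_u\ne\emptyset$. Also $c_*\ge0$ and $\mu>0$ are constants, and $g\in L^\infty(\Omega;\mathbb R^2)$.

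**(H2)** The function $\phi$ is continuous and lies between two positive constants. The function $f\ge0$ is locally Lipschitz on $[0,\infty)$, with $f(0)=0$. The matrix $S=S(t,x,n,c)$ is measurable in $(t,x)$, locally Lipschitz in $(n,c)$ uniformly in $(t,x)$, and bounded when $c$ ranges over a bounded set.

Let $H^1_c$ be the closure in $H^1(\Omega)$ of the smooth functions vanishing near $\Gamma_c$. Let $L=1-\Delta$ be the self-adjoint operator on $L^2(\Omega)$ with form domain $H^1_c$. Let $V$ be the space of divergence-free $H^1$ fields that are tangent to $\partial\Omega$ and vanish on $\Gamma_u$, and let $H$ be its closure in $L^2$.

A *solution* is a triple with $n,c\ge0$ such that, for every $T$,

$$
n\in L^2_TH^1\cap H^1_T(H^1)',\qquad c-c_*\in L^2_TD(L)\cap H^1_TL^2,\qquad u\in L^2_TV\cap H^1_TV',
$$

and the equations hold in the variational sense. It is *bounded* if $n\in L^\infty((0,T)\times\Omega)$ for every $T$. The initial data satisfy

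$$
0\le n_{\rm in}\in L^\infty,\qquad c_{\rm in}\ge0,\quad c_{\rm in}-c_*\in D(L),\qquad u_{\rm in}\in V.\tag{1.3}
$$

We write $M=\|n_{\rm in}\|_{L^1}$ and $c^+=\max\{c_*,\|c_{\rm in}\|_{L^\infty}\}$. The latter is finite by Lemma 3.1.

Our construction starts from a truncated system, which is solved in Appendix A.

**Proposition 1.1 (Truncated system).** *Let $k\ge1$, and replace the factor $n$ by $\min\{n,k\}$ in the terms $nS\nabla c$, $nf(c)$ and $ng$ of (1.1)–(1.2). The resulting system has a global solution with data (1.3). It satisfies $\int_\Omega n(t)=M$ and $0\le c\le c^+$.*

The main result is the following.

**Theorem 1.1.** *Assume (H1), (H2) and (1.3). Then (1.1)–(1.2) has a global bounded solution, and for some $q>2$,*

$$
\sup_{t\ge0}\big(\|n(t)\|_{L^\infty}+\|\nabla c(t)\|_{L^q}+\|u(t)\|_{L^4}\big)<\infty.\tag{1.4}
$$

*The mass is conserved and $0\le c\le c^+$. Moreover,*

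$$
\|n(t)\|_{L^2}^2\le\frac{C}{\min\{1,t\}}\qquad(t>0),\tag{1.5}
$$

*where $C$ depends on $n_{\rm in}$ only through $M$. If $\phi$ is constant, the bounded solution is unique.*

The restriction to the plane cannot be removed.

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain that coincides with $\{x_3>0\}$ in the unit ball. There exist $T>0$, a bounded $S\in C^\infty([0,T)\times\overline\Omega;\mathbb R^{3\times3})$, and positive $n,c\in C^\infty([0,T)\times\overline\Omega)$ such that*

$$
\begin{cases}
\partial_tn=\Delta n-\nabla\cdot(nS\nabla c),\qquad\partial_tc=\Delta c-nc&\text{in }\Omega,\\
(\nabla n-nS\nabla c)\cdot\nu=0,\qquad c=1&\text{on }\partial\Omega,
\end{cases}
$$

*and $\inf_{0\le t<T}(T-t)\,n(t,0)>0$.*

**Remark 1.1.** For smooth $\Omega$, $\Gamma_c=\Gamma_u=\partial\Omega$, $\phi=1$, $S=I$ and $f(c)=c$, Theorem 1.1 removes the smallness condition from the boundedness result of [20]. By uniqueness, it also shows that no local classical solution of that problem can become unbounded. The theorem further covers a planar drop with its contact points and mixed boundary conditions.

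**Remark 1.2.** The a priori estimates use only the inequalities (2.2) below. They therefore apply also to a parabolic signal produced by the cells, as long as that signal remains bounded. The Painter–Hillen pairs $\phi=Q-nQ'$, $S=QI$ are covered whenever they satisfy (H2). The choices $Q=(1+n)^\alpha$, $0<\alpha<1$, of [18] have unbounded coefficients and are not covered.

**Remark 1.3.** Theorem 1.2 gives a solution of the three-dimensional version of (1.1) with $g=0$ and $u=0$. Its sensitivity depends on time. We do not decide whether blow-up can occur in three dimensions for $S=I$.

The table summarizes the results with prescribed boundary concentration.

| Dimension | Sensitivity | Restriction on the data | Conclusion |
|---|---|---|---|
| 2 | $I$ | small | bounded solutions [20] |
| 2 | $I$ | radial, no fluid | bounded solutions [8] |
| 2 | any bounded matrix | none | bounded solutions, Theorem 1.1 |
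| 3 | $I$ | none | generalized solutions [19] |
| 3 | a bounded matrix | particular data | blow-up, Theorem 1.2 |

**Notation.**

- We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|E|$ for Lebesgue measure. Integrals without a domain are over $\Omega$.
- A constant is *admissible* if it depends only on $\Omega,\Gamma_c,\Gamma_u,\mu,M$, $\|c_{\rm in}-c_*\|_{H^1}$, $\|u_{\rm in}\|_2$ and the constant $K$ in (2.2). Through Section 5.1, all constants are admissible unless other arguments are displayed. In particular, they are independent of time and of $k$.

**Organization of the paper.** Section 2 states the key proposition and describes the argument. Section 3 contains functional inequalities and energy bounds. Section 4 proves the key proposition, and Section 5 deduces Theorem 1.1. Theorem 1.2 is proved in Section 6.

## 2. Main ideas

### 2.1. Structure of the system

Set $v=c-c_*$. The solutions of Proposition 1.1 satisfy

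$$
\partial_tn+u\cdot\nabla n=\nabla\cdot(\phi(n)\nabla n-J),\qquad\partial_tv+Lv=G-u\cdot\nabla v,\tag{2.1}
$$

with zero total flux of $n$ on the boundary. The velocity solves the Navier–Stokes equations with a force $F$. For some $K\ge1$ independent of $k$,

$$
K^{-1}\le\phi\le K,\qquad|v|\le K,\qquad|J|\le Kn|\nabla v|,\qquad|G|+|F|\le K(1+n).\tag{2.2}
$$

Sections 3–5.2 concern any solution with this structure. We assume $M>0$, since otherwise $n=0$ and the density estimates are trivial.

### 2.2. An alternative at every scale

At time scale $\tau$, the natural length is $\sqrt\tau$ and the natural density is $1/\tau$.

**Proposition 2.1.** *There are admissible constants $\Lambda,\gamma>0$ with the following property. If $t_1>0$ and $0<\tau\le\frac13\min\{1,t_1\}$, then*

$$
\tau\|n(t_1)\|_2^2\le\Lambda\qquad\text{or}\qquad\big|\{n(t_1)>\gamma/\tau\}\big|\ge\gamma\tau.\tag{2.3}
$$

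**Key observation 1: the chemotactic drift has bounded size at every scale.** On a time interval of length $\tau$, we split the signal into a part generated recently and an older part. The recent part has bounded average Dirichlet energy, because the signal is bounded and its source has bounded mass. The older part has been smoothed on the scale $\sqrt\tau$. Neither estimate produces a boundary integral.

**Key observation 2: concentration leaves mass behind.** Suppose that the first inequality in (2.3) fails. Then, at a suitable earlier time, the density is at least of order $1/\tau$ on a set of area comparable to $\tau$. A logarithmic estimate shows that part of this set still carries such a density at time $t_1$. Each dyadic scale therefore accounts for a fixed amount of the mass at time $t_1$.

Several tools are borrowed. The estimate for $\log(1+n)$ and its combination with Trudinger's inequality follow Winkler [22, 23]. The weighted logarithmic test function comes from Moser's proof of the Harnack inequality [10]. Bounding a solution by adding up a critical norm over many scales at the final time is the strategy of Tao's quantitative Navier–Stokes estimates [15].

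## 3. Preliminary estimates

### 3.1. Functional inequalities

**Lemma 3.1.** *There is $q\in(2,4]$ such that, with $r$ defined by $\frac1q+\frac1r=\frac12$,*

$$
\|w\|_{W^{1,q}}\le C\|L^{1-1/q}w\|_2\le C\|w\|_{H^1}^{2/q}\|Lw\|_2^{2/r},\qquad w\in D(L).\tag{3.1}
$$

*For $t>0$ and $1\le p\le2$,*

$$
\|\nabla e^{-tL}h\|_q\le Ct^{-\frac12-\frac1p+\frac1q}e^{-t/4}\|h\|_p,\tag{3.2}
$$

$$
\|\nabla e^{-tL}h\|_q\le Ct^{-1-\frac1r}e^{-t/4}\|L^{-1/2}h\|_2.\tag{3.3}
$$

*Proof.* We use a theorem of Egert, Haller-Dintelmann and Tolksdorf [6]. For a bounded Lipschitz domain whose Dirichlet part is empty or a closed Ahlfors-regular set of codimension one, there is $\varepsilon_0>0$ such that $D(L^\theta)$ embeds continuously in $H^{2\theta}(\Omega)$ for $\frac12<\theta<\frac12+\varepsilon_0$. Assumption (H1) ensures these hypotheses.

Take $\theta=1-\frac1q$ with $q$ close to $2$. Since $H^{2-2/q}\subset W^{1,q}$, the first inequality in (3.1) follows. The second is spectral interpolation.

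The semigroup $e^{-tL}$ is a contraction on $L^1$ and $L^\infty$. Nash's inequality therefore gives $\|e^{-tL}h\|_2\le Ct^{\frac12-\frac1p}\|h\|_p$. Since $L\ge1$, we also have $\|L^\theta e^{-tL/2}\|_{2\to2}\le C_\theta t^{-\theta}e^{-t/4}$. Together with (3.1), these bounds give (3.2) and (3.3). ∎

The exponents $q$ and $r$ are fixed from now on. We shall use the Gagliardo–Nirenberg inequality

$$
\|w\|_r\le C\|w\|_2^{2/r}\|w\|_{H^1}^{2/q}.\tag{3.4}
$$

**Lemma 3.2.** *For $w\in H^1(\Omega)$,*

$$
\log\int e^{|w|}\le C(1+\|w\|_{H^1}^2).\tag{3.5}
$$

*If $\|w\|_{H^1}\le B$, then*

$$
\int w^2e^{4|w|}\le C(B)\|w\|_2^2.\tag{3.6}
$$

*Proof.* On $\mathbb R^2$ one has $\|w\|_m\le C\sqrt m\,\|w\|_2^{2/m}\|\nabla w\|_2^{1-2/m}$ for all $m\ge2$; see [11]. By extension,

$$
\|w\|_m^m\le(Cm)^{m/2}\|w\|_2^2\|w\|_{H^1}^{m-2}
$$

on $\Omega$. Expanding the exponential proves (3.6). The same expansion gives $\int\exp(\beta w^2/\|w\|_{H^1}^2)\le C$ for some $\beta>0$, and Young's inequality yields (3.5). ∎

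### 3.2. Energy bounds

For $0<\tau\le1$, put $w_\tau=\log(1+\tau n)$. Since $\log(1+z)\le\min\{z,\sqrt z\}$,

$$
0\le\int w_\tau\le M\tau,\qquad\|w_\tau\|_2^2\le M\tau.\tag{3.7}
$$

Test the density equation with $\tau/(1+\tau n)$. The transport term vanishes, and (2.2) and Young's inequality give

$$
\frac d{dt}\int w_\tau\ge\frac1{2K}\|\nabla w_\tau\|_2^2-C\int\Big(\frac{\tau n}{1+\tau n}\Big)^2|\nabla v|^2.\tag{3.8}
$$

**Lemma 3.3.** *For all $t\ge0$,*

$$
\|u(t)\|_2^2+\int_t^{t+1}\big(\|u\|_{H^1}^2+\|u\|_r^q\big)\,ds\le C.\tag{3.9}
$$

*Proof.* Testing the signal equation with $v$ gives

$$
\frac12\frac d{dt}\|v\|_2^2+\|v\|_{H^1}^2=\int Gv\le C.
$$

Hence $\int_t^{t+1}\|v\|_{H^1}^2\le C$. By (3.7) and (3.8), the function $w=w_1$ satisfies

$$
\int_t^{t+1}\|w\|_{H^1}^2\,ds\le C.\tag{3.10}
$$

We have $ab\le a\log(1+a)+e^b$ for $a\ge0$ and $b\in\mathbb R$. Taking $a=n$ and $b=h-\log\int e^h$, we obtain

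$$
\int nh\le\int nw+1+M\log\int e^h.
$$

The choice $h=2w$ and (3.5) give $\int nw\le C(1+\|w\|_{H^1}^2)$. The choice $h=(1+\|w\|_{H^1})|u|/\|u\|_{H^1}$ then gives

$$
\int n|u|\le C(1+\|w\|_{H^1})\|u\|_{H^1}.
$$

Since $\Gamma_u$ contains an arc, Korn's inequality shows that $2\mu\int|Du|^2$ is coercive on $V$. The kinetic energy identity therefore yields

$$
\frac d{dt}\|u\|_2^2+C^{-1}\|u\|_{H^1}^2\le C(1+\|w\|_{H^1}^2).
$$

With (3.10), this bounds the first two terms in (3.9). The third follows from (3.4), which gives $\|u\|_r^q\le C\|u\|_2^{2q/r}\|u\|_{H^1}^2$. ∎

## 4. Estimates at a single scale

Fix $t_1>0$ and $0<\tau\le\frac13\min\{1,t_1\}$, and set $I=[t_1-2\tau,t_1]$.

### 4.1. Splitting the signal

**Lemma 4.1.** *On $I$ one can write $v=v^\flat+v^\sharp$, where $\partial_tv^\flat+Lv^\flat=0$ and*

$$
\sup_I\|\nabla v^\flat\|_q\le C\tau^{-1/r},\qquad\int_I\|v^\sharp\|_{H^1}^2\,dt\le C\tau.\tag{4.1}
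$$

*If $0\le\omega(t,x)\le1$ and $\int\omega(t)\le B\tau$ on $I$, then*

$$
\int_I\int\omega|\nabla v|^2\,dx\,dt\le C(1+B)\tau.\tag{4.2}
$$

*Finally, there is $t_*\in I$ such that*

$$
\|w_\tau(t_*)\|_{H^1}+\|v^\sharp(t_*)\|_{H^1}\le C.\tag{4.3}
$$

*Proof.* Put $t_0=t_1-3\tau\ge0$ and $v^\flat(t)=e^{-(t-t_0)L}v(t_0)$. By Duhamel's formula,

$$
v^\flat(t)=e^{-tL}v_{\rm in}+\int_0^{t_0}e^{-(t-s)L}(G-u\cdot\nabla v)(s)\,ds.
$$

For $\varphi\in H^1_c$ we have $\int(u\cdot\nabla v)\varphi=-\int vu\cdot\nabla\varphi$. Thus (2.2) and (3.9) give

$$
\|G\|_1+\|L^{-1/2}(u\cdot\nabla v)\|_2\le C.\tag{4.4}
$$

For $t\in I$ and $s\le t_0$, both $t$ and $t-s$ are at least $\tau$. Apply (3.1) to the initial term, (3.2) with $p=1$ to $G$, and (3.3) to the transport term. This gives

$$
\|\nabla v^\flat(t)\|_q\le Ct^{-1/r}\|v_{\rm in}\|_{H^1}+C\int_\tau^\infty\sigma^{-1-1/r}\,d\sigma\le C\tau^{-1/r}.
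$$

The function $v^\sharp=v-v^\flat$ vanishes at $t_0$ and solves the same equation as $v$. Since $e^{-tL}$ is a contraction on $L^\infty$, we have $|v^\sharp|\le2K$. Testing with $v^\sharp$ and using (4.4), we find

$$
\frac12\frac d{dt}\|v^\sharp\|_2^2+\|v^\sharp\|_{H^1}^2\le2K\|G\|_1+C\|v^\sharp\|_{H^1}\le C+\frac12\|v^\sharp\|_{H^1}^2.
$$

Integration from $t_0$ completes the proof of (4.1).

By Hölder's inequality and $\omega\le1$,

$$
\int\omega|\nabla v^\flat|^2\le\|\nabla v^\flat\|_q^2\Big(\int\omega\Big)^{2/r}\le CB^{2/r}.
$$

Together with the second bound in (4.1), this proves (4.2).

Now take $\omega=(\tau n/(1+\tau n))^2\le\min\{1,\tau n\}$, so that $B=M$. Integrating (3.8) over $I$ and using (3.7) and (4.2), we obtain $\int_I\|w_\tau\|_{H^1}^2\le C\tau$. Averaging in time gives (4.3). ∎

### 4.2. A small density remains small

**Lemma 4.2.** *Let $t_*$ be as in Lemma 4.1. There are admissible constants $\varepsilon,C_1>0$ such that $\tau\|n(t_*)\|_2^2\le\varepsilon$ implies*

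$$
\sup_{t_*\le t\le t_1}\|n(t)\|_2^2\le C_1\|n(t_*)\|_2^2.
$$

*The same implication holds on $[0,\tau]$, with $t_*=0$, for every $\tau\in(0,1]$.*

*Proof.* For the last assertion, take $v^\flat=0$ and $v^\sharp=v$ in the argument below.

Let $Y=\|v^\sharp\|_{H^1}^2$, so that $Y(t_*)\le C$. Testing the equation for $v^\sharp$ with $Lv^\sharp$ gives

$$
Y'+\|Lv^\sharp\|_2^2\le C(1+\|n\|_2^2)+C\|u\|_r^2\big(\|\nabla v^\flat\|_q^2+\|\nabla v^\sharp\|_q^2\big).
$$

We use (3.1) and Young's inequality with exponents $q/2$ and $r/2$ to get

$$
Y'+\tfrac12\|Lv^\sharp\|_2^2\le C\big(1+\|n\|_2^2+\|\nabla v^\flat\|_q^r\big)+C\|u\|_r^q(1+Y).\tag{4.5}
$$

The time integrals of $\|\nabla v^\flat\|_q^r$ and $\|u\|_r^q$ are bounded by (4.1) and (3.9).

Consider times $t$ for which $\int_{t_*}^t\|n\|_2^2\le1$. For these times, Gronwall's inequality bounds $Y(t)$ and $\int_{t_*}^t\|Lv^\sharp\|_2^2$. Since $\|\nabla v^\sharp\|_q^r\le CY^{r/q}\|Lv^\sharp\|_2^2$, it follows that

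$$
\int_{t_*}^t\|\nabla v\|_q^r\,ds\le C.\tag{4.6}
$$

Testing the density equation with $n$ and using (3.4), we have

$$
\frac12\frac d{dt}\|n\|_2^2+K^{-1}\|\nabla n\|_2^2\le C\|\nabla v\|_q\|n\|_2^{2/r}\|n\|_{H^1}^{1+2/q}.
$$

Young's inequality gives $\frac d{dt}\|n\|_2^2\le C(1+\|\nabla v\|_q^r)\|n\|_2^2$. By (4.6), $\|n(t)\|_2^2\le C_1\|n(t_*)\|_2^2$, and hence $\int_{t_*}^t\|n\|_2^2\le2C_1\varepsilon$.

Choose $\varepsilon=1/(4C_1)$. The integral then never reaches $1$, and the estimate holds on the whole interval. ∎

### 4.3. A large density leaves mass behind

**Lemma 4.3.** *Let $t_*$ and $\varepsilon$ be as above. If $\tau\|n(t_*)\|_2^2>\varepsilon$, then $|\{n(t_1)>\gamma/\tau\}|\ge\gamma\tau$ for an admissible $\gamma>0$.*

*Proof.* **Step I. A set of high density at time $t_*$.** Put $z=\tau n(t_*)$ and $w=\log(1+z)$. Since $z^4\le w^2e^{4w}$, the estimates (3.6), (3.7) and (4.3) give

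$$
\int z=M\tau,\qquad\int z^2>\varepsilon\tau,\qquad\int z^4\le C\tau.
$$

Let $\kappa=\varepsilon/(2M)$ and $E=\{z\ge\kappa\}$. The complement of $E$ contributes at most $\kappa M\tau=\varepsilon\tau/2$ to $\int z^2$. By the Cauchy–Schwarz inequality, $\varepsilon\tau/2\le|E|^{1/2}(C\tau)^{1/2}$. Thus

$$
|E|\ge c_0\tau\tag{4.7}
$$

for an admissible $c_0>0$.

Let $\eta$ equal $0$ on $[0,\log(1+\kappa/2)]$, equal $1$ on $[\log(1+\kappa),\infty)$, and be affine in between. The time-independent function $\zeta=\eta(w)$ satisfies

$$
0\le\zeta\le1,\qquad\zeta=1\text{ on }E,\qquad\zeta=0\text{ on }\{z\le\kappa/2\},\qquad\|\nabla\zeta\|_2\le C,\qquad\int\zeta^2\le C\tau.\tag{4.8}
$$

The last two bounds follow from (4.3) and Chebyshev's inequality.

**Step II. Propagation to time $t_1$.** For $\theta>0$, put $\ell=\log(\tau(n+\theta))$. The function $\zeta^2/(n+\theta)$ belongs to $L^2_tH^1$, so it may be used as a test function. The chain rule, justified by mollification in time, gives

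$$
\frac d{dt}\int\zeta^2\ell=\int\Big(\phi(n)\nabla\ell-\frac J{n+\theta}\Big)\cdot\big(\zeta^2\nabla\ell-2\zeta\nabla\zeta\big)-\int\zeta^2u\cdot\nabla\ell.
$$

The positive term $\int\phi(n)\zeta^2|\nabla\ell|^2$ absorbs all other occurrences of $\nabla\ell$. Since $|J|/(n+\theta)\le K|\nabla v|$,

$$
\frac d{dt}\int\zeta^2\ell\ge-C\Big(\|\nabla\zeta\|_2^2+\int\zeta^2|\nabla v|^2+\|u\|_2^2\Big).
$$

Integrate over $[t_*,t_1]$, using (4.8), (3.9), and (4.2) with $\omega=\zeta^2$. At time $t_*$ we have $\ell\ge\log(\kappa/2)$ wherever $\zeta\ne0$. Therefore

$$
\int\zeta^2\ell(t_1)\ge-C\tau.
$$

The positive part of $\ell(t_1)$ has integral at most $\tau(M+\theta|\Omega|)$. Letting $\theta\downarrow0$, monotone convergence gives

$$
\int_E\big(\log(\tau n(t_1))\big)_-\le C_2\tau.
$$

The subset of $E$ on which $\tau n(t_1)\le e^{-2C_2/c_0}$ thus has measure at most $c_0\tau/2$. By (4.7), the conclusion holds with $\gamma=\min\{c_0/2,e^{-2C_2/c_0}\}$. ∎

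*Proof of Proposition 2.1.* Apply Lemma 4.2 or Lemma 4.3 according to the size of $\tau\|n(t_*)\|_2^2$, and take $\Lambda=C_1\varepsilon$. ∎

## 5. Proof of global existence

### 5.1. Summation over scales

Fix $t_1>0$, and put $X=\|n(t_1)\|_2^2$ and $\tau_0=\frac13\min\{1,t_1\}$. Suppose that $\tau_0X>\Lambda$. Then the second inequality in (2.3) holds for every $\tau\in(\Lambda/X,\tau_0]$. In the layer-cake formula we substitute $\sigma=\gamma/\tau$ and obtain

$$
M=\int_0^\infty|\{n(t_1)>\sigma\}|\,d\sigma\ge\int_{\Lambda/X}^{\tau_0}\gamma\tau\,\frac{\gamma}{\tau^2}\,d\tau=\gamma^2\log\frac{\tau_0X}\Lambda.
$$

In all cases, therefore,

$$
\|n(t_1)\|_2^2\le\frac{3\Lambda e^{M/\gamma^2}}{\min\{1,t_1\}}.\tag{5.1}
$$

Near $t=0$ we use the last assertion of Lemma 4.2 with $\tau=\min\{1,\varepsilon/\|n_{\rm in}\|_2^2\}$. Combining the two bounds gives

$$
\sup_{t\ge0}\|n(t)\|_2^2\le C(1+\|n_{\rm in}\|_2^2).\tag{5.2}
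$$

### 5.2. A uniform $L^\infty$ bound for the density

Constants may now also depend on $\|n_{\rm in}\|_\infty$, $\|Lv_{\rm in}\|_2$ and $\|u_{\rm in}\|_{H^1}$. They remain independent of time and of $k$.

**Lemma 5.1.** *For all $t\ge0$, $\ \|u(t)\|_4+\|\nabla v(t)\|_q+\|n(t)\|_\infty\le C$.*

*Proof.* **Step I. The velocity.** Let $A$ be the self-adjoint operator on $H$ defined by the form $2\mu\int Du:Dw$ on $V$. Then $D(A^{1/2})=V$, and interpolation gives $D(A^{1/4})\subset H^{1/2}\subset L^4$. Testing with $A^{1/2}u$, we obtain

$$
\frac12\frac d{dt}\|A^{1/4}u\|_2^2+\|A^{3/4}u\|_2^2\le C\big(\|A^{1/4}u\|_2\|\nabla u\|_2+\|F\|_2\big)\|A^{3/4}u\|_2.
$$

By (5.2), $\|F\|_2\le C$. Hence

$$
\frac d{dt}\|A^{1/4}u\|_2^2\le C\|\nabla u\|_2^2\|A^{1/4}u\|_2^2+C.
$$

The uniform Gronwall lemma and the energy bounds give $\|u(t)\|_4\le C$. The computation is justified by Galerkin approximation in eigenfunctions of $A$ and the uniqueness of planar energy solutions.

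**Step II. The signal.** Let $y(t)=\|\nabla v(t)\|_q$, which is locally integrable, and let $0<h\le1$. We split Duhamel's formula for $v(t)$ at time $(t-h)_+$.

The initial term is bounded by (3.1). The earlier part of the integral is bounded by $Ch^{-1/r}$, as in Lemma 4.1. On the later part we apply (3.2), with $p=2$ for $G$ and with $\frac1p=\frac14+\frac1q$ for $u\cdot\nabla v$. This gives

$$
y(t)\le C(h)+C_3\int_{(t-h)_+}^t(t-s)^{-3/4}y(s)\,ds,
$$

where $C_3$ is independent of $h$. Choose $h$ with $4C_3h^{1/4}\le\frac12$. Iterating this Volterra inequality yields $y\le2C(h)$.

**Step III. The density.** We use the Moser–Alikakos iteration [1]. For $p\ge2$, put $z=n^{p/2}$. Testing with $pn^{p-1}$ and using Step II, we get

$$
\frac d{dt}\|z\|_2^2+K^{-1}\|\nabla z\|_2^2\le Cp^2\int z^2|\nabla v|^2\le Cp^2\|z\|_r^2.
$$

To justify the test, use $\min\{n,N\}^{p-1}$ first. Gronwall's inequality bounds the resulting terms on finite intervals uniformly in $N$, and one lets $N\to\infty$.

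Since $\|z\|_r\le C\|z\|_1^{1/r}\|z\|_{H^1}^{1-1/r}$, Young's inequality gives

$$
\frac d{dt}\|z\|_2^2+\|z\|_2^2\le Cp^{2r}\|z\|_1^2.
$$

Thus the numbers $m_j=\sup_t\|n(t)\|_{2^j}$ satisfy $m_0=M$ and

$$
m_j\le\max\big\{\|n_{\rm in}\|_{2^j},\ (C4^{rj})^{2^{-j}}m_{j-1}\big\}.
$$

The product of the factors $(C4^{rj})^{2^{-j}}$ converges. Letting $j\to\infty$ proves the lemma. ∎

### 5.3. Existence and uniqueness

*Proof of Theorem 1.1.* Lemma 5.1 bounds the densities of Proposition 1.1 independently of $k$. If $k$ exceeds this bound, then $\min\{n,k\}=n$, and we obtain a global solution of (1.1)–(1.2). Lemma 5.1 gives (1.4), and (5.1) gives (1.5).

Now let $\phi$ be constant, and let $(n_i,c_i,u_i)$, $i=1,2$, be bounded solutions with the same data. The maximum principle in Appendix A gives $0\le c_i\le c^+$. By (3.1), $\nabla c_i\in L^r_TL^q$.

Write $(N,Z,U)$ for the difference of the solutions. In this paragraph, constants may depend on $T$ and on the two solutions. By (H2),

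$$
|J_1-J_2|\le C|\nabla Z|+C(|N|+|Z|)|\nabla c_2|.
$$

We also have $\int(U\cdot\nabla n_2)N=-\int n_2U\cdot\nabla N$, and likewise for $c_2$. With $\mathcal E=\|N\|_2^2+\|Z\|_2^2+\|U\|_2^2$, the energy identities and (3.4) give

$$
\begin{aligned}
\frac d{dt}\|N\|_2^2&\le C_4\|\nabla Z\|_2^2+C(1+\|\nabla c_2\|_q^r)\mathcal E,\\
\frac d{dt}\|Z\|_2^2+\|\nabla Z\|_2^2&\le C\mathcal E,\\
\frac d{dt}\|U\|_2^2&\le C(1+\|u_2\|_{H^1}^2)\mathcal E.
\end{aligned}
$$

Multiply the second inequality by $C_4+1$ and add the other two. Gronwall's inequality yields $\mathcal E=0$. ∎

## 6. Boundary blow-up in three dimensions

*Proof of Theorem 1.2.* We first construct a singular density. Its flux differs from the diffusive flux only in a thin boundary layer, where the signal has a nonvanishing gradient. We then read off the sensitivity.

Place the singular time at $t=0$, and write $\tau=-t$, $x=(x',x_3)$ and $y=x/\sqrt\tau$. A function has *degree* $d$ if it has the form $\tau^{d/2}\Phi(y)$. Steps I–III take place in the half-space $x_3\ge0$.

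**Step I. The outer profile.** Fix a nonzero function $0\le\sigma\in C_c^\infty(\{|y'|<1\})$ and put $b=\tau^{-3/2}\sigma(y')$. With $\mathcal G$ the heat kernel of $\mathbb R^3$, define

$$
h_1(t,x)=2\int_{-\infty}^t\int_{\mathbb R^2}\mathcal G\big(t-s,x-(z',0)\big)\,b(s,z')\,dz'\,ds.
$$

The integral converges because $\int b(s,z')\,dz'=|s|^{-1/2}\int\sigma$. The function $h_1$ is a positive solution of the heat equation, has degree $-2$, and satisfies $-\partial_3h_1=b$ on $\{x_3=0\}$.

The source $b$ is integrable near $t=0$, and its support shrinks to the origin. Hence $h_1$ is smooth on $\{t\le0,\ x_3\ge0\}$ except at $(0,0)$. By homogeneity, $h_1\le C(\tau+|x|^2)^{-1}$.

Put

$$
P=\frac12\int_{x_3}^\infty h_1(t,x',\rho)\,d\rho,\qquad W_1=x_3P.
$$

Then $P$ solves the heat equation, so $(\partial_t-\Delta)W_1=-2\partial_3P=h_1$. The function $W_1$ is nonnegative and bounded, has degree $0$, and vanishes on the boundary. There $\partial_3W_1=P>0$. Hence there are $d\in(0,1)$ and $\gamma_0>0$ such that

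$$
\partial_3W_1\ge2\gamma_0\tau^{-1/2},\qquad h_1\ge2\gamma_0\tau^{-1}\qquad\text{on }\mathcal K=\{|y'|\le1,\ 0\le y_3\le d\}.
$$

**Step II. A reservoir of cells.** Let $\Theta$ be smooth, concave and nondecreasing on $[0,\infty)$, and constant on $[1,\infty)$, with $\Theta(0)=0$ and $\Theta'(0)=1$. Let $0\le\beta\in C_c^\infty([0,d))$ equal $1$ near $0$. For small $\epsilon>0$ and for $\lambda>0$, put

$$
W_2=\lambda\epsilon\,\sigma(y')\,\Theta(y_3/\epsilon)\,\beta(y_3),\qquad h_2=(\partial_t-\Delta)W_2.
$$

Both functions are supported in $\mathcal K$. Uniformly there,

$$
\tau h_2=-\lambda\epsilon^{-1}\sigma(y')\Theta''(y_3/\epsilon)+O(\lambda\epsilon),\qquad\tau^{1/2}\partial_3W_2\ge-C\lambda\epsilon.
$$

In particular, $\int h_2\,dx=\lambda\tau^{1/2}\big(\int\sigma+O(\epsilon)\big)$. Since $h_2$ is linear in $\lambda$, we can choose $\lambda=2+O(\epsilon)$ so that

$$
\frac d{dt}\int h_2\,dx+\int b\,dx'=0.\tag{6.1}
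$$

Fix $\epsilon$ small, and set $h=h_1+h_2$ and $W=W_1+W_2$. Because $\Theta''\le0$, the function $h$ is positive. Moreover, $(\partial_t-\Delta)W=h$ and

$$
\partial_3W\ge\gamma_0\tau^{-1/2},\qquad h\ge\gamma_0\tau^{-1}\qquad\text{on }\mathcal K.\tag{6.2}
$$

**Step III. The flux.** The function $m=b+\int_0^\infty\partial_th_2\,dx_3$ has degree $-3$ and is compactly supported in $\{|y'|<1\}$. By (6.1), it has zero integral in $x'$. Hence $m=\nabla'\cdot Y$ for a smooth field $Y$ of degree $-2$, compactly supported in the same disc. With $\beta=\beta(y_3)$, define

$$
J_0=\Big(-Y\partial_{x_3}\beta,\ \ \beta m-\int_{x_3}^\infty\partial_th_2\,d\rho\Big),\qquad J=\nabla h_2-J_0.
$$

Then $\nabla\cdot J_0=\partial_th_2$, and $J_0\cdot e_3=b$ on the boundary. The field $J$ is smooth, has degree $-3$, and is supported in $\mathcal K$. It satisfies

$$
\partial_th=\Delta h-\nabla\cdot J,\qquad(\nabla h-J)\cdot e_3=0\ \text{ on }\{x_3=0\}.
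$$

**Step IV. Transfer to $\Omega$.** Let $0\le\xi\in C_c^\infty(B_1)$ be radial and equal to $1$ on $B_{1/2}$. Take $t_0>0$ so small that $\mathcal K\subset B_{1/4}$ for $-t_0\le t<0$. On $(-t_0,0]\times\Omega$, solve

$$
\begin{aligned}
(\partial_t-\Delta)\tilde h&=2\nabla\xi\cdot\nabla h+h\Delta\xi,&\partial_\nu\tilde h&=0\ \text{ on }\partial\Omega,\\
(\partial_t-\Delta)\tilde W&=\tilde h+2\nabla\xi\cdot\nabla W+W\Delta\xi,&\tilde W&=0\ \text{ on }\partial\Omega.
\end{aligned}
$$

Use zero initial data for $\tilde W$, and a constant initial value for $\tilde h$ large enough that $\tilde h\ge1$. The sources do not involve the singular point. Both solutions are therefore bounded, and smooth for $-t_0<t\le0$.

Put $\hat h=\xi h+\tilde h$ and $\hat W=\xi W+\tilde W$. Then $0<\hat h\le C/\tau$ and

$$
\partial_t\hat h=\Delta\hat h-\nabla\cdot J,\qquad(\partial_t-\Delta)\hat W=\hat h.
$$

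On $\partial\Omega$ we have $(\nabla\hat h-J)\cdot\nu=0$ and $\hat W=0$. The function $\hat W$ is bounded, and it is nonnegative by the maximum principle.

**Step V. The signal and the sensitivity.** For small $a>0$, set $n=a\hat h$. Let $c$ solve $\partial_tc=\Delta c-nc$, with $c=1$ on $\partial\Omega$ and $c=1-a\hat W$ at $t=-t_0$. Then $0<c\le1$.

The function $Z=c-1+a\hat W$ has zero initial and boundary values, and

$$
(\partial_t-\Delta)Z=a\hat h(1-c).
$$

Thus $Z\ge0$, which gives $1-c\le a\hat W\le Ca$. The source of $Z$ is then at most $Ca^2\hat h$, and comparison yields $0\le Z\le Ca^2\hat W\le Ca^2$.

Apply the boundary gradient estimate for the heat equation on half-cylinders of radius $3\sqrt\tau$ and duration $\tau$. It gives $|\nabla Z|\le Ca^2\tau^{-1/2}$ on $\mathcal K$ for small $\tau$. By (6.2),

$$
-\partial_3c\ge(a\gamma_0-Ca^2)\tau^{-1/2}-Ca\ge\tfrac12a\gamma_0\tau^{-1/2}\qquad\text{on }\mathcal K,
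$$

once $a$ is fixed small and $0<\tau\le T$ with $T$ small. Define

$$
S=\frac{J\otimes\nabla c}{\hat h\,|\nabla c|^2}\ \text{ on }\mathcal K,\qquad S=0\ \text{ elsewhere}.
$$

This matrix is smooth for $t<0$ and satisfies $nS\nabla c=aJ$. It is bounded, because $|J|\le C\tau^{-3/2}$, while $\hat h|\nabla c|\ge\frac12a\gamma_0^2\tau^{-3/2}$ on $\mathcal K$. Finally, $n(t,0)\ge a\gamma_0/\tau$. Translating $[-T,0)$ to $[0,T)$ completes the proof. ∎

## Appendix A. The truncated system

*Proof of Proposition 1.1.* We solve the system on $(0,1)$ for data with $0\le n_{\rm in}\in L^2$, $c_{\rm in}-c_*\in H^1_c$, $0\le c_{\rm in}\le c^+$ and $u_{\rm in}\in H$. These properties hold again at $t=1$, so repeating the construction gives a global solution.

Extend $f$ from $[0,c^+]$ to $\mathbb R$ by its endpoint values. For $m\in L^2((0,1)\times\Omega)$, put $m_k=\min\{m_+,k\}$.

**1. The velocity.** The Navier–Stokes equations with force $m_kg$ have a unique solution $u\in L^2V\cap H^1V'$, which depends continuously on the force. This is the planar energy theory [16, Chapter III]. Its proof uses only coercivity on $V$, Ladyzhenskaya's inequality and the antisymmetry of the transport form. In particular, $u\in L^4((0,1)\times\Omega)\cap L^qL^r$.

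**2. The signal.** Linear parabolic equations with this divergence-free, tangent drift are uniquely solvable in the energy class. Since $f$ is Lipschitz, the same is true of

$$
\partial_tc+u\cdot\nabla c=\Delta c-m_kf(c),
$$

with the boundary conditions (1.2). Testing with $c_-$ and $(c-c^+)_+$, both of which belong to $H^1_c$, gives $0\le c\le c^+$.

Regard the reaction term as a given bounded source. Galerkin approximation in eigenfunctions of $L$, with the calculation leading to (4.5), bounds $c-c_*$ in $L^2D(L)\cap H^1L^2$ independently of $m$.

**3. The density.** Let $n$ be the energy solution of the linear problem

$$
\partial_tn+u\cdot\nabla n=\nabla\cdot\big(\phi(m_+)\nabla n-m_kS(t,x,m_+,c)\nabla c\big)
$$

with zero total boundary flux. The given flux is bounded in $L^2((0,1)\times\Omega)$ independently of $m$. Thus $n$ is bounded in $L^2H^1\cap H^1(H^1)'$. By the Aubin–Lions lemma, the map $m\mapsto n$ has relatively compact range in $L^2((0,1)\times\Omega)$.

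This map is also continuous. Indeed, if $m_j\to m$, then the velocities converge in $L^2V$. Along a subsequence, the signals converge in $L^2H^1$, the densities converge weakly in $L^2H^1$ and strongly in $L^2$, and the bounded coefficients converge almost everywhere. Uniqueness in parts 2 and 3 identifies the limits.

Schauder's theorem gives a fixed point $n=m$. Its chemotactic flux vanishes where $n<0$, so testing with $n_-$ proves $n\ge0$. Testing with $1$ proves conservation of mass. ∎
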